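\documentclass[11pt,leqno]{report}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
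\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \underline{Step #1}. #2}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Anomalous dissipation of surface waves\\ in magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that surface waves on a magnetically confined fluid obey the zeroth law of turbulence. The model is the two-dimensional plasma-vacuum problem for an unforced, incompressible, viscous fluid, with a strong vacuum field and a small surface tension. We start from a flat interface and an arbitrary smooth irrotational velocity. In the strong field limit, the total energy at time $t$ is shown to be at most $C/t^2$, where $C$ is an absolute constant. Viscous dissipation therefore does not vanish with the viscosity, provided that the field grows fast enough. It eventually removes all of the initial energy, although the data are smooth and fixed.
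\bigskip

The proof goes through the Hamilton-Il'insky-Zabolotskaya equation, which governs weakly nonlinear surface waves on current vortex sheets [Al\`i and Hunter, Quart. Appl. Math. 61, 2003; Pierre and Coulombel, arXiv:1807.00536]. The main step is a Morawetz estimate for this nonlocal equation. It is controlled by the energy alone and is uniform in the viscosity. We transfer it to the free boundary problem by justifying the viscous amplitude equation on arbitrarily long time intervals.
\end{abstract}

\tableofcontents

\chapter*{Notations}

\noindent {\bf The parameters}

$1/\eps \quad$ the strength of the vacuum field

$\mu, \ \kappa/\eps \quad$ the viscosity and the surface tension
\bigskip

\noindent {\bf The domains}

$\bT \quad$ the torus $\R/(2\pi\mathbb{Z})$

$\Omega(t), \ \Gamma(t) \quad$ the fluid domain and its boundary

$\Omega \quad$ the straightened domain $\bT\times(-\infty,0)$
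\bigskip

\noindent {\bf The operators}

$D=-i\,\p_x, \quad \la D\ra=(1+D^2)^{1/2}$

$h^e=\ee^{y|D|}h \quad$ the harmonic extension to $\Omega$ of a function $h$ on $\bT$

$Su \quad$ the symmetric part of $\nabla u$

$\widehat{h}_k \quad$ the $k$-th Fourier coefficient of $h$ with respect to $x$

\chapter{Introduction and main result}

\section{Motivation}

We are concerned with the way a surface wave loses its energy when the viscosity is very small. The model is the plasma-vacuum problem in two space dimensions. A perfectly conducting incompressible fluid, which carries no magnetic field, fills the domain
$$
\Omega(t) := \{(x,y)\in\bT\times\R \ : \ y<\eps\,\psi(t,x)\} .
$$
The vacuum above $\Gamma(t):=\p\Omega(t)$ carries a magnetic field $H/\eps$. With $N:=(-\eps\psi_x,1)$, the equations read:
\begin{equation}\label{system}
\left\{
\begin{array}{rl}
\p_t u+u\cdot\nabla u+\nabla p=\mu\,\Delta u,\quad \nabla\cdot u=0, & \text{in } \Omega(t),\\[0.5ex]
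\nabla\cdot H=\nabla\times H=0,\quad H-e_1\in L^2, & \text{above } \Gamma(t),\\[0.5ex]
\eps\,\p_t\psi=u\cdot N,\quad H\cdot N=0, & \text{on } \Gamma(t),\\[0.5ex]
(p\,I-2\mu\,Su)\,N=\cP(\psi)\,N, & \text{on } \Gamma(t).
\end{array}\right.
\end{equation}
The field $H$ is determined by $\psi$, and $\cP$ is the sum of the magnetic and capillary pressures:
$$
\cP(\psi):=\frac{|H|^2-1}{2\eps^2}\Big|_{\Gamma(t)}-\kappa\,\p_x\Big(\frac{\psi_x}{\sqrt{1+\eps^2\psi_x^2}}\Big).
$$
One can view \eqref{system} as a current vortex sheet with all the mass on one side and all the field on the other. There is no forcing. The energy
$$
\cE^\eps(t):=\frac12\int_{\Omega(t)}|u|^2+\frac1{2\eps^2}\int_{y>\eps\psi}|H-e_1|^2+\frac\kappa\eps\int_\bT\Big(\sqrt{1+\eps^2\psi_x^2}-1\Big)
$$
is lost only through viscosity:
\begin{equation}\label{balance}
\cE^\eps(t)+2\mu\int_0^t\!\int_{\Omega(t')}|Su|^2=\cE^\eps(0).
\end{equation}

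In ideal magnetohydrodynamics, surface waves are not dispersive. Al\`i and Hunter \cite{AH} found that on a current vortex sheet their amplitude $\rho$ solves, up to scaling, the `HIZ equation' of Hamilton, Il'insky and Zabolotskaya \cite{HIZ}:
\begin{equation}\label{hiz}
\p_t\widehat\rho_k+i\sgn(k)\sum_{k_1+k_2=k}\frac{2\,|k|\,|k_1|\,|k_2|}{|k|+|k_1|+|k_2|}\,\widehat\rho_{k_1}\,\widehat\rho_{k_2}=0 .
\end{equation}
Secchi \cite{Se} obtained the same equation for the plasma-vacuum interface. Hunter \cite{Hu} solved \eqref{hiz} for short times, and Pierre and Coulombel \cite{PC} constructed WKB expansions of any order for current vortex sheets on the corresponding time interval. The computations in \cite{AH,HIZ} show that the wave steepens and that its energy moves to high frequencies. A damped equation of the same type was derived formally by Ruderman and Goossens \cite{RG} to describe the heating of a plasma by surface waves.

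The question we address is what becomes of the energy that reaches high frequencies. For bulk waves, which are governed by Burgers' equation, the answer is classical: it is dissipated at a rate that does not depend on the viscosity. The usual proofs rely on the maximum principle or on entropies, and neither tool is known for \eqref{hiz}. The conserved quantities identified in \cite{Hu} are a quadratic energy and an indefinite cubic Hamiltonian. They do not say whether any dissipation survives in the inviscid limit.

The persistence of dissipation in that limit is called \emph{anomalous dissipation}, or the zeroth law of turbulence; see \cite{Dr} for a survey. For incompressible flows it has been obtained by designing suitable forces or data, see, \emph{e.g.}, \cite{BD,CP}. It does not occur while the inviscid limit is smooth, which is the regime of \cite{MR} for free surface flows. In two dimensions there are strong obstructions to it away from the boundary \cite{BLN}. We show below that in \eqref{system} it occurs for \emph{every} nonzero smooth irrotational datum when the field is strong.

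\section{Choice of parameters and initial data}

We assume throughout that
\begin{equation}\tag{H1}\label{H1}
0<\kappa\le\mu .
\end{equation}
The ratio between the capillary and magnetic forces at unit wavelength is $\kappa\,\eps$, so that surface tension is a small effect. The initial data do not depend on $\eps$, $\mu$ or $\kappa$:
\begin{equation}\tag{H2}\label{H2}
\psi|_{t=0}=0,\qquad u|_{t=0}=u_0:=\nabla f_0^e,\qquad f_0\in C^\infty(\bT;\R),\quad \int_\bT f_0=0 .
\end{equation}
Multiplying all lengths by $\eps$ turns \eqref{system} into a problem with a field of size $1$, a wavelength $\eps$, a front of size $\eps^2$ and a viscosity $\mu\,\eps^2$. This is the weakly nonlinear scaling of \cite{PC}, with $1/\mu$ as the Reynolds number of the wave.

It is convenient to set $\widehat\rho_k=i\,g_k$ for $k\ge1$ and $g:=\sum_{k\ge1}g_k\,\ee^{ikx}$. Equation \eqref{hiz} then reads $\p_tg=\cB(g)$, where $\cB:=\alpha-\beta$ and
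\begin{equation}\label{defB}
\alpha_k:=\sum_{p+q=k}p\,q\,g_p\,g_q,\qquad \beta_k:=2\sum_{l}k\,l\,g_{k+l}\,\ov{g_l}.
\end{equation}
Indices of $g$ are always positive integers. The viscous amplitude equation and its energy are
\begin{equation}\label{amp}
\p_tg=\cB(g)-\lambda\,D^2g,\qquad E(g):=\sum_{k}k\,|g_k|^2 .
\end{equation}

\section{The functional framework}

We write $|h|_s$ for the norm of $H^s(\bT)$. For a function $F$ on $\Omega$, we only count tangential derivatives:
$$
\|F\|_m:=\|\la D\ra^mF\|_{L^2(\Omega)},\qquad [F]_m^2:=\sum_k\la k\ra^{2m}\sup_y|\widehat F_k(y)|^2,\qquad \|F\|_A:=\sum_k\sup_y|\widehat F_k(y)| .
$$
The scalar products associated with $\|\cdot\|_m$ and $|\cdot|_m$ are both written $\la\cdot,\cdot\ra_m$, and the index $0$ is omitted. For $m\ge1$, Young's convolution inequality gives
\begin{gather}
\|FG\|_m\lesssim[F]_m\,\|G\|_m,\qquad [FG]_m\lesssim[F]_m\,[G]_m,\label{prod1}\\
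\|FG\|_m+\|G\,\p_xF\|_{m-1}+\|G\,|D|F\|_{m-1}\lesssim\|F\|_A\,\|G\|_m+\|F\|_m\,\|G\|_A .\label{prod2}
\end{gather}
We also have $[h^e]_m\lesssim|h|_m$, $\|\nabla h^e\|_m\lesssim|h|_{m+1/2}$, and
\begin{equation}\label{agmon}
\sup_y|\widehat F_k(y)|^2\le2\,\|\widehat F_k\|_{L^2_y}\,\|\p_y\widehat F_k\|_{L^2_y}.
\end{equation}

Let $\bH$ be the space of divergence free fields in $L^2(\Omega)$, with no boundary condition, and let $\bV:=\bH\cap H^1(\Omega)$. In boundary terms, $\varphi_2$ stands for the trace of $\varphi_2$ on $\{y=0\}$. This trace has zero mean if $\varphi\in\bH$, and \eqref{agmon} yields
\begin{equation}\label{trace}
|\varphi_2|_{m-1/2}\lesssim\|\varphi\|_m,\qquad |\varphi_2|_{m+1/2}\lesssim\|\nabla\varphi\|_m .
\end{equation}
Korn's inequality reads $\|\nabla\varphi\|_m\lesssim\|S\varphi\|_m$. We have the orthogonal splitting $\bH=\bP\oplus\bK$, where $\bP$ consists of the fields $\nabla h^e$ and $\bK$ of the fields with $\varphi_2=0$ on $\{y=0\}$. By \eqref{trace}, this splitting is bounded on $\bV$.

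\begin{definition}\label{defsol}
A solution to \eqref{system} on $[0,T]$ is a pair $\psi\in C([0,T];H^{7/2}(\bT))$, $u\in L^\infty(0,T;H^1(\Omega(t)))$, with $\p_tu$ and $u\cdot\nabla u$ square integrable in space-time, such that $\nabla\cdot u=0$, $\eps\,\p_t\psi=u\cdot N$ on $\Gamma(t)$, and
\begin{equation}\label{var}
\int_{\Omega(t)}\big((\p_tu+u\cdot\nabla u)\cdot\phi+2\mu\,Su:S\phi\big)+\int_\bT\cP(\psi)\,\phi\cdot N\,\dd x=0
\end{equation}
for almost every $t$ and every divergence free $\phi\in H^1(\Omega(t))$.
\end{definition}

\section{The main result}

\begin{theorem}\label{main}
There is an absolute constant $C_\star$ with the following property. Let $T>0$ and assume \eqref{H1}, \eqref{H2}. Then for all sufficiently small $\eps>0$, the problem \eqref{system} has a solution on $[0,T]$ that satisfies \eqref{balance}. Its energy converges uniformly on $[0,T]$ as $\eps\to0$, and
\begin{equation}\label{law}
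\forall\,t\in(0,T],\qquad \lim_{\eps\to0}\cE^\eps(t)=4\pi\,\big(E(g^+(t))+E(g^-(t))\big)\le\frac{C_\star}{t^2}.
\end{equation}
Here $g^\pm$ are the solutions to \eqref{amp} with $\lambda=2\mu+i\kappa/2$ and $g_k^\pm(0)=\widehat{(f_0)}_{\pm k}/2$.
\end{theorem}

The bound in \eqref{law} depends neither on the viscosity nor on the data. For comparison, the linearized amplitude equation only loses an energy $O(\mu\,t)$.

\begin{corollary}[Anomalous dissipation]\label{cor}
Let $u_0$ be as in \eqref{H2}, let $T>0$, and choose any $\kappa=\kappa(\mu)\in(0,\mu]$. There is a positive function $\eps_0(\mu)$ such that, whenever $0<\eps=\eps(\mu)\le\eps_0(\mu)$, the solutions of Theorem \ref{main} satisfy
$$
\liminf_{\mu\to0}\ 2\mu\int_0^T\!\int_{\Omega(t)}|Su|^2\ \ge\ \frac12\int_\Omega|u_0|^2-\frac{C_\star}{T^2}.
$$
\end{corollary}

The right hand side is positive for large $T$ as soon as $u_0\ne0$, and it tends to the full initial energy. The mechanism is contained in the following result. It also applies to the amplitude equation of \cite{AH} for current vortex sheets, once a viscous term is added. We let $\Delta_L$, $L\in\{1,2,4,\dots\}$, be smooth dyadic blocks, with spectrum in $[L/2,2L]$.

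\begin{theorem}[Morawetz estimate]\label{mor}
There are absolute constants $\theta\in(0,1/8)$ and $C$ with the following property. If $\re\lambda>0$ and $|\im\lambda|\le\re\lambda$, then any solution $g\in C([0,T];H^3(\bT))$ to \eqref{amp} satisfies, for $0<t\le T$,
$$
\int_t^T\sum_LL^{3-\theta}\,\|\Delta_Lg\|_{L^4}^4\,\dd t'\le C\,E(g(t))^{3/2},\qquad E(g(t))\le\frac C{t^2}.
$$
\end{theorem}

The rate in \eqref{law} is optimal. Indeed, the $H^3$ estimate for \eqref{hiz} in \cite{Hu} is not affected by a dissipative term, so the energy lost before a time $c/|f_0|_3$ is $O(\mu)$. It then suffices to take $f_0=A\cos x$ with $A$ of order $1/t$.

Let us also state what is not proved. The threshold $\eps_0(\mu)$ is not explicit, and we say nothing about the limit $\mu\to0$ for a fixed field. The condition $\kappa>0$ is used to solve \eqref{system}, though not in Theorem \ref{mor}. We do not discuss uniqueness for \eqref{system}.

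The article is organized as follows. Theorem \ref{mor} is proved in Chapter \ref{ch2}. In Chapter \ref{ch3} we solve \eqref{system} with bounds that are uniform in $\eps$, on a time interval of any prescribed length. In Chapter \ref{ch4} we let $\eps$ tend to zero and prove Theorem \ref{main} and Corollary \ref{cor}. The algebraic identities used in Chapter \ref{ch2} are verified in Appendix \ref{app}.

\chapter{Analysis of the amplitude equation}\label{ch2}

All constants in this Chapter are absolute. We look for a cubic functional that is bounded in terms of the energy and whose time derivative is a coercive quartic form. For Burgers' equation, interaction functionals of this kind go back to the div-curl lemma; see Golse and Perthame \cite{GP} and Goldman, Josien and Otto \cite{GJO}. There the positivity is pointwise. Here it will come from the positive definiteness of a kernel in frequency space.

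\section{The interaction functional}

For any real weight $m$, a change of indices in \eqref{defB} gives
\begin{equation}\label{weight}
\re\sum_km(k)\,\ov{g_k}\,\cB(g)_k=-\re\sum_{p,q}p\,q\,\big(m(p)+m(q)-m(p+q)\big)\,g_p\,g_q\,\ov{g_{p+q}} .
\end{equation}
With $m(k)=k$, this shows that $\cB$ conserves $E$. The choice $m(k)=k^{-s}$ leads us to define
$$
\gamma_s(p,q):=p\,q\,\big(p^{-s}+q^{-s}-(p+q)^{-s}\big),\qquad I_s(g):=\re\sum_{p,q}\gamma_s(p,q)\,g_p\,g_q\,\ov{g_{p+q}},
$$
and $Q_s(g):=\dd I_s(g)[\cB(g)]$, where differentials are taken over $\R$. Differentiating \eqref{weight} in the direction $\cB(g)$, we get $Q_s=\re\cQ_s$ with
\begin{equation}\label{defQ}
\cQ_s(g):=-\sum_kk^{-s}\big(|\cB(g)_k|^2+\ov{g_k}\,\cT(g)_k\big),\qquad \cT(g):=\dd\cB(g)[\cB(g)].
\end{equation}

\begin{proposition}\label{coer}
There are $\theta\in(0,1/8)$ and $c>0$ such that for all $g\in H^3(\bT)$ with positive frequencies,
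$$
Q_{1+\theta}(g)\ge c\sum_LL^{3-\theta}\,\|\Delta_Lg\|_{L^4}^4 .
$$
\end{proposition}

By density we may assume that $g$ is a trigonometric polynomial. The positivity comes from the case $s=1$, where $Q_s$ can be computed. The energy fails to control $I_1$ by a logarithm, which is why we then move to $s>1$.

\section{Positivity for $s=1$}

\begin{lemma}\label{lem1}
Let $U(x,y):=\sum_kk\,g_k\,\ee^{ik(x+iy)}$, and let $\iint$ denote integration on $\bT\times(0,\infty)$ with respect to $\dd x\,\dd y/(2\pi)$. Then
$$
Q_1(g)\ \ge\ \frac13\iint|U|^4\ \gtrsim\ \sum_LL^3\,\|\Delta_Lg\|_{L^4}^4 .
$$
\end{lemma}

\begin{proof}
It is shown in Appendix \ref{app} that
\begin{equation}\label{Q1}
Q_1(g)=\sum_{p+q=p'+q'}\cK\,g_p\,g_q\,\ov{g_{p'}}\,\ov{g_{q'}}-\frac43\re\sum_{p_1,p_2,p_3}p_1\,p_2\,p_3\,g_{p_1}\,g_{p_2}\,g_{p_3}\,\ov{g_{p_1+p_2+p_3}} .
\end{equation}
The kernel $\cK$ is symmetric within each of the pairs $(p,q)$, $(p',q')$, and under their exchange. For $p\le p'\le q'\le q$, set $\xi:=p/q\le\xi':=p'/q'$ and $\zeta(\xi'):=(1-\xi')^2/\xi'$. Then
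\begin{equation}\label{kernel}
\cK=\frac{p\,q\,p'q'}{p+q}\left[\frac32+\Big(\xi+\frac{\xi^2}2\Big)+\frac{\xi^2\,(5+\xi)}{2\,(1+\xi)}\,\zeta(\xi')+\frac{\xi^2}{2\,(1+\xi)}\,\zeta(\xi')^2\right].
\end{equation}
Each of the last three terms in the bracket has the form $A(\min(\xi,\xi'))\,B(\max(\xi,\xi'))$, where $A\ge0$ is nondecreasing and $B\ge0$ is nonincreasing on $(0,1]$. Such a kernel is a positive superposition of kernels $\mathbf{1}_J(\xi)\,\mathbf{1}_J(\xi')$, with $J$ an interval, so it is positive semidefinite. Apply this for each fixed value $n$ of $p+q$. The first sum in \eqref{Q1} is then at least
$$
\frac32\sum_n\frac{|\alpha_n|^2}n=3\iint|U|^4 .
$$
The second term in \eqref{Q1} equals $-\frac83\re\iint U^3\,\ov U$, which is at least $-\frac83\iint|U|^4$. This proves the first inequality.

For $y\in[1/L,2/L]$, the block $\Delta_Lg$ is the convolution of $U(\cdot,y)$ with a kernel of $L^1$ norm $O(1/L)$. Hence $L^4\,\|\Delta_Lg\|_{L^4}^4\lesssim\|U(\cdot,y)\|_{L^4}^4$. Integrating in $y$ and summing over $L$ gives the second inequality.
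\end{proof}

\section{Perturbation of the exponent}

The expression \eqref{defQ} makes sense for complex $s$. In Appendix \ref{app} we compute
\begin{multline}\label{formT}
\cT(g)_k=\frac43\,k\sum_{p_1+p_2+p_3=k}p_1\,p_2\,p_3\,g_{p_1}\,g_{p_2}\,g_{p_3}+4\,k^2\sum_{p,q}p\,q\,g_{k+p+q}\,\ov{g_p}\,\ov{g_q}\\
-\sum_{p+q=k+l}\big(4\,p\,l\,(q-l)_+^2+2\,k\,W\big)\,g_p\,g_q\,\ov{g_l},
\end{multline}
where
\begin{align}
W&:=p\,q\,l-q\,(p-k)_+^2-p\,(q-k)_+^2\label{W1}\\
&\phantom{:}=3\,k\,p\,q-k^2\,(p+q)+q\,(k-p)_+^2+p\,(k-q)_+^2 .\label{W2}
\end{align}
Thus $\cQ_s$ is a finite sum of quartic forms in $(g,\ov g)$. We polarize each of them by inserting four different functions in its four slots.

\begin{lemma}\label{lem2}
Let $|s-1|\le1/8$ and let $h_1,\dots,h_4$ have spectra in $[L_i/2,2L_i]$. Then each polarized form, evaluated on $h_1,\dots,h_4$, is bounded by
\begin{equation}\label{block}
C\,\frac{L_1L_2L_3L_4}{L_{\max}}\,\Big(\max_iL_i^{1-\re s}\Big)\prod_i\|h_i\|_{L^4}.
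\end{equation}
\end{lemma}

\begin{proof}
Suppose that a kernel is a product of powers of the four frequencies and of a factor $m(j)$, where $j$ is the frequency of the product of two of the four functions. By the Bernstein, Parseval and Cauchy-Schwarz inequalities, the form is bounded by $\prod\|h_i\|_{L^4}$ times the \emph{size} of the kernel. The size is obtained by replacing each frequency by its dyadic scale, and $m$ by its supremum over the values of $j$ allowed by the supports. We go through all terms, using the same letter for a frequency and its scale.

\medskip\noindent$\bullet$ \emph{The terms from $|\cB|^2$.} The kernel from $|\alpha|^2$ is $p\,q\,p'q'\,(p+q)^{-s}$, and $p+q\approx L_{\max}$. The kernel from $\alpha\,\ov\beta$ is $2\,p\,q\,l\,(p+q)^{1-s}$, and the fourth frequency is $p+q+l\approx L_{\max}$. The kernel from $|\beta|^2$ is $4\,l\,l'\,k^{2-s}$, where $0<k\le\min(n,n')$ and $n=k+l$, $n'=k+l'$ are the other two frequencies. In this case $\max(n,n')\approx L_{\max}$. All three sizes agree with \eqref{block}.

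\medskip\noindent$\bullet$ \emph{The terms from $\cT$ other than $W$.} The first two kernels are $\frac43\,k^{1-s}\,p_1p_2p_3$ and $4\,k^{2-s}\,p\,q$. The largest frequency is $k$ in the first case and $k+p+q$ in the second, so \eqref{block} holds. The third kernel is $4\,k^{-s}\,p\,l\,(q-l)_+^2$. Where it is nonzero, $0<q-l=k-p\le\min(k,q)$ and $L_{\max}\approx\max(k,q)$. Its size is $\lesssim k^{1-\re s}\,p\,l\,\min(k,q)$, as required.

\medskip\noindent$\bullet$ \emph{The term $2\,k^{1-s}\,W$.} Here $L_{\max}\approx\max(k,l)$. We must write $W$ as a sum of kernels of size $\lesssim p\,q\,\min(k,l)$. If the scale of $l$ is at most $64$ times that of $k$, we use \eqref{W1}, together with $(p-k)_+=(l-q)_+\le\min(p,l)$ and its analogue for $(q-k)_+$.

Otherwise, we may assume by symmetry that the scale of $q$ is at least that of $p$. Then $q>k$, so the last term of \eqref{W2} vanishes. If the scale of $p$ is at least that of $k$, each remaining term of \eqref{W2} has size $\lesssim k\,p\,q$. If it is smaller, we rewrite \eqref{W2} as
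$$
W=k\,p\,q+p^2q-k^2p-q\,(p-k)_+^2,
$$
and again each term has size $\lesssim k\,p\,q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coer}]
Let $h$ be a trigonometric polynomial with positive frequencies, and set $\sigma:=\sum_LL^3\,\|\Delta_Lh\|_{L^4}^4$. Define $\Xi(s)$ by replacing, in $\cQ_s$, each $g_k$ by $k^{(s-1)/4}\,h_k$ and each $\ov{g_k}$ by $k^{(s-1)/4}\,\ov{h_k}$. This is an entire function of $s$. For $|s-1|\le1/8$ we have
$$
\frac{L_1L_2L_3L_4}{L_{\max}}\,\Big(\max_iL_i^{1-\re s}\Big)\prod_iL_i^{(\re s-1)/4}\le\Big(\frac{L_{\min}}{L_{\max}}\Big)^{1/4-1/8}\prod_iL_i^{3/4}.
$$
Lemma \ref{lem2} and the inequality of arithmetic and geometric means therefore give $|\Xi(s)|\le C\sigma$ on this disk. By Cauchy's estimate, $|\Xi(s)-\Xi(1)|\le C\,|s-1|\,\sigma$ for $|s-1|\le1/16$.

Lemma \ref{lem1} states that $\re\Xi(1)\ge c\,\sigma$. Hence $\re\Xi(1+\theta)\ge c\,\sigma/2$ for some small absolute $\theta>0$. Given $g$, we choose $h=|D|^{-\theta/4}g$. Then $\re\Xi(1+\theta)=Q_{1+\theta}(g)$ and $\sigma\approx\sum_LL^{3-\theta}\,\|\Delta_Lg\|_{L^4}^4$.
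\end{proof}

\section{Proof of Theorem \ref{mor}}

Let $s=1+\theta$ and $E=E(g(t))$. By \eqref{weight},
\begin{equation}\label{dE}
E'=-2\,(\re\lambda)\sum_kk^3\,|g_k|^2 .
\end{equation}
For $p\le q$ we have $0<\gamma_s(p,q)\le2\,p^{-\theta}q$. Since $\theta>0$, we also have $\sum_pp^{-\theta}|g_p|\lesssim E^{1/2}$. The Cauchy-Schwarz inequality in $q$ then gives
$$
|I_s(g)|\lesssim E^{3/2},\qquad \big|\dd I_s(g)[\lambda D^2g]\big|\lesssim|\lambda|\,E^{1/2}\sum_kk^3\,|g_k|^2\lesssim-(E^{3/2})' .
$$
We integrate the identity $\frac{\dd}{\dd t}I_s(g)=Q_s(g)-\dd I_s(g)[\lambda D^2g]$ on $[t,T]$ and apply Proposition \ref{coer}. This yields the first estimate of Theorem \ref{mor}, for all $t\in[0,T]$.

Next, $E\lesssim\sum_LL\,\|\Delta_Lg\|_{L^4}^2$, and so $E^2\lesssim\sum_LL^{3-\theta}\,\|\Delta_Lg\|_{L^4}^4$ because $\theta<1$. Consequently
$$
\int_t^TE(t')^2\,\dd t'\le C\,E(t)^{3/2}.
$$
Fix $t_0$ such that $E_0:=E(t_0)>0$. As $E$ is nonincreasing, $[0,t_0]$ is the union of the intervals $J_j$, $j\ge0$, on which $4^j\le E/E_0<4^{j+1}$. The last inequality gives $|J_j|\,16^jE_0^2\le C\,8^{j+1}E_0^{3/2}$. Summing over $j$, we get $t_0\le16\,C\,E_0^{-1/2}$, which is the second estimate. \qed

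\chapter{Solving the free boundary problem I: uniform estimates}\label{ch3}

From now on $u_0,T,\mu,\kappa$ are fixed, and constants may depend on them. They never depend on $\eps$.

\section{Straightening the domain}

We use the change of unknowns of Beale \cite{Be}, which preserves the divergence constraint. Set
$$
\eta:=\psi^e,\qquad a:=\nabla\eta,\qquad \Theta(t,x,y):=(x,y+\eps\eta),\qquad J:=1+\eps\eta_y .
$$
If $\eps\,|\psi|_{7/2}$ is small, $\Theta$ is a $C^2$ diffeomorphism from $\Omega$ onto $\Omega(t)$. For $\varphi\in\bV$, we define $\varphi^\sharp$ on $\Omega(t)$ by $\varphi^\sharp\circ\Theta=\sA\varphi$, where
$$
\sA:=\begin{bmatrix}1/J&0\\ \eps\eta_x/J&1\end{bmatrix},\qquad M:=J\,\sA^T\sA=\begin{bmatrix}(1+\eps^2\eta_x^2)/J&\eps\eta_x\\ \eps\eta_x&J\end{bmatrix}.
$$
The map $\varphi\mapsto\varphi^\sharp$ is a bijection from $\bV$ onto the divergence free fields of $H^1(\Omega(t))$, and $\varphi^\sharp\cdot N=\varphi_2$ on the boundary. We write $u=v^\sharp$. The kinematic condition becomes linear:
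\begin{equation}\label{kin}
\eps\,\p_t\psi=v_2,\qquad\text{so that}\qquad b:=\eps\,\p_t\eta=(v_2|_{y=0})^e .
\end{equation}
In the new variables, the derivatives $(\p_t,\p_x,\p_y)$ become
\begin{equation}\label{der}
\big(\p_t-b\,J^{-1}\p_y,\ \ \p_x-\eps\eta_x\,J^{-1}\p_y,\ \ J^{-1}\p_y\big).
\end{equation}

\subsubsection{The pressure on the interface}

Let $G(\chi)$ be the Dirichlet-Neumann operator of $\{y<\chi(x)\}$. We use two known facts. First, $\chi\mapsto G(\chi)$ is analytic from a neighborhood of $0$ in $H^{7/2}(\bT)$ into the bounded operators from $H^{7/2}$ to $H^{5/2}$ \cite{BMV}. Its expansion is $G(\chi)=|D|+G_1(\chi)+\cdots$, with \cite{CS}
$$
G_1(\chi)f=-\p_x(\chi\,f_x)-|D|(\chi\,|D|f).
$$
Second, the gradient of $\chi\mapsto\frac12\la G(\chi)f,f\ra$ is $\frac12f_x^2-\frac12(G(\chi)f+\chi_xf_x)^2/(1+\chi_x^2)$ \cite{Za}.

The vacuum field is $H=e_1+\eps\,(-\p_y\vartheta,\p_x\vartheta)$, where $\vartheta$ is the bounded harmonic function that equals $\psi$ on $\Gamma(t)$. The magnetic energy is thus $\frac12\la G(-\eps\psi)\psi,\psi\ra$, and on $\Gamma(t)$,
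$$
|H|^2=\frac{(1+\eps\,G(-\eps\psi)\psi)^2}{1+\eps^2\psi_x^2}.
$$
By the second fact, $\eps\,\cP(\psi)$ is the gradient of the sum of the magnetic and capillary energies. Hence the choice $\phi=u$ in \eqref{var} gives \eqref{balance}. By the first fact and the tame product estimate on $\bT$, for small $\eps\,|\psi|_{7/2}$,
\begin{equation}\label{Pexp}
\big|\cP(\psi)-K\psi-P_2(\psi)\big|_{5/2}\lesssim\eps\,|\psi|_{7/2}^2\,|\psi|_{9/2},
\end{equation}
where
$$
K:=\eps^{-1}|D|+\kappa\,D^2,\qquad P_2(\psi):=-G_1(\psi)\psi+\tfrac12\big((|D|\psi)^2-\psi_x^2\big).
$$
The bilinear symbol of $G_1$ is $k\,k_2-|k|\,|k_2|$, with $k=k_1+k_2$. It is bounded by $2\,|k_1|\,|k_2|$, and therefore
\begin{equation}\label{P2}
|P_2(\psi)|_{5/2}\lesssim\|a\|_A\,|\psi|_{7/2}.
\end{equation}

\subsubsection{The conservative form}

Let $\varphi\in\bV$ be independent of time. By \eqref{kin} and the transport theorem, \eqref{var} with $\phi=\varphi^\sharp$ is equivalent to
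$$
\frac{\dd}{\dd t}\int_{\Omega(t)}u\cdot\varphi^\sharp=\int_{\Omega(t)}\big(u\cdot\p_t\varphi^\sharp+u\otimes u:\nabla\varphi^\sharp-2\mu\,Su:S\varphi^\sharp\big)-\int_\bT\cP(\psi)\,\varphi_2 .
$$
Using \eqref{der}, we rewrite this as
\begin{equation}\label{cons}
\frac{\dd}{\dd t}\la Mv,\varphi\ra+2\mu\,\la Sv,S\varphi\ra+\la K\psi,\varphi_2\ra=\cN(\varphi):=\cN_0(\varphi)+\cR(\varphi).
\end{equation}
The leading nonlinear term is
\begin{equation}\label{N0}
\cN_0(\varphi):=\int_\Omega\big((b_x\,v_2-b_y\,v_1)\,\varphi_1-b\,v\cdot\p_y\varphi+v\otimes v:\nabla\varphi\big)-\int_\bT P_2(\psi)\,\varphi_2 .
\end{equation}
The remainder has the form
\begin{equation}\label{formR}
\cR(\varphi)=\int_\Omega(\ff^0\cdot\varphi+\ff^1:\nabla\varphi)+\int_\bT\ff^2\,\varphi_2 .
\end{equation}
Here $-\ff^2$ is the function estimated in \eqref{Pexp}. Each of $\ff^0,\ff^1$ is a finite sum of products of a convergent power series in $\eps a$ with a component of one of the following expressions:
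\begin{equation}\label{list}
\begin{aligned}
\ff^0:&\quad \eps a\,\nabla b\,v,\quad \eps\nabla a\,b\,v,\quad \eps\nabla a\,v\,v,\quad \eps\nabla a\,\nabla v,\quad (\eps\nabla a)^2\,v,\\
\ff^1:&\quad \eps a\,b\,v,\quad \eps a\,v\,v,\quad \eps a\,\nabla v,\quad \eps\nabla a\,v .
\end{aligned}
\end{equation}
For a linear form $\cN$, we let $\|\cN\|_*$ be the best constant in $|\cN(\la D\ra^6\varphi)|\le\|\cN\|_*\,(\|\varphi\|_3+\|\nabla\varphi\|_3)$. This norm dominates that of $\bV'$. For any form of the type \eqref{formR}, it is $\lesssim\|\ff^0\|_2+\|\ff^1\|_3+|\ff^2|_{5/2}$ by \eqref{trace}.

\section{The approximate problem}

Let $\bP_n\subset\bP$ consist of the fields with frequencies $|k|\le n$. A field of $\bK$ extends to $\bT\times\R$, with first component even in $y$ and second component odd. Let $\bK_n\subset\bK$ consist of the fields whose extension has its Fourier transform supported in $[-n,n]^2$. We set $\bH_n:=\bP_n\oplus\bK_n$.

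Let $\Pi$ and $\Pi_n$ be the orthogonal projectors from $L^2(\Omega)$ onto $\bH$ and $\bH_n$. They commute with $D$. They are bounded on $H^1(\Omega)$, uniformly in $n$. Indeed, $\Pi F=F-\nabla\varpi$, where $\Delta\varpi=\nabla\cdot F$ and $\varpi|_{y=0}=0$, and $\Pi_n$ acts on $\bP$ and on $\bK$ as a Fourier cut-off.

We look for $v(t)\in\bH_n$ and $\psi(t)$ that satisfy \eqref{kin}, and \eqref{var} for all $\phi=\varphi^\sharp$ with $\varphi\in\bH_n$. The data are $v(0)=\Pi_nu_0$ and $\psi(0)=0$. All Sobolev norms are equivalent on $\bH_n$, and $\psi$ is a trigonometric polynomial with zero mean. So this is an ordinary differential equation in a Hilbert space. It can be solved as long as $v$ stays bounded and $\eps\,|\psi|_4$ stays small. Its solution satisfies \eqref{balance}, and \eqref{cons} for $\varphi\in\bH_n$.

We introduce the momentum
$$
w:=\Pi_n(Mv)=:v+\eps\,r,
$$
and the norms
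$$
X:=\|v\|_3+|\psi|_{7/2}+\eps^{1/2}\,|\psi|_4,\qquad Y:=\|v\|_3+\|\nabla v\|_3+|\psi|_{9/2},\qquad Z:=\|v\|_A+\|a\|_A\lesssim Y .
$$

\section{The uniform estimates}

\begin{proposition}\label{unif}
There are $C,\eps_0>0$ such that for $\eps\le\eps_0$ and all $n$, the approximate solution exists on $[0,T]$ and satisfies
\begin{gather}
\sup_{[0,T]}X^2+\int_0^TY^2\le C,\qquad \sup_{[0,T]}\big(\|\nabla v\|_0^2+\|v\|_A^4\big)+\int_0^T\|\p_tv\|_0^2\le\frac C{\eps^2},\label{bounds}\\
\|w-v\|_3\le C\,\eps^{1/2},\qquad \|\nabla(w-v)\|_3+\|\cR\|_*\le C\,\eps^{1/2}\,Y .\label{small}
\end{gather}
\end{proposition}

\begin{proof}
We assume that $\sup X^2+\int Y^2\le R^2$ on an interval $[0,T']\subset[0,T]$, and we improve this bound. Constants that depend on $R$ are written $C_R$. All other constants are independent of $R$, $T'$ and $n$, provided that $\eps$ is small enough in terms of $R$. We note that
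\begin{equation}\label{coef}
[\eps a]_3+[\eps\nabla a]_2\lesssim R\,\eps^{1/2},\qquad \|a\|_A+\|\nabla a\|_A\lesssim R .
\end{equation}
By \eqref{prod1}, the power series in $\eps a$ are therefore multipliers of norm $O(1)$ for $\|\cdot\|_2$ and $\|\cdot\|_3$.

\step{1}{The energy.} We have $|Su\circ\Theta-Sv|\le C_R\,\eps\,(|v|+|\nabla v|)$. Hence \eqref{balance} and Korn's inequality give
\begin{equation}\label{basic}
\sup_{[0,T']}\|v\|_0^2+\int_0^{T'}\|\nabla v\|_0^2\le C .
\end{equation}

\step{2}{A crude bound for the velocity.} Let $\sigma:=1+\int_{\Omega(t)}|Su|^2\approx1+\|\nabla v\|_0^2$. We take $\phi=(\p_tv)^\sharp$ in \eqref{var}. By \eqref{trace} and \eqref{agmon}, $\|b\|_{W^{2,\infty}}+\|v\|_{L^\infty}\lesssim Y$. So $\p_tu+u\cdot\nabla u$ differs from $(\p_tv)^\sharp$ by a field of $L^2$ norm at most $C_R\,Y\sigma^{1/2}$.

The integral $\int|Su|^2$ is a quadratic form in $(v,\nabla v)$. Its coefficients depend on $\eps a$ and $\eps\nabla a$, whose time derivatives are $\nabla b$ and $\nabla^2b$. The viscous term thus equals $\mu\,\sigma'$ up to an error $C_R\,Y\sigma$. The boundary term is $\lesssim|\cP(\psi)|_{1/2}\,\|\p_tv\|_0\le C_R\,\eps^{-1}\|\p_tv\|_0$. Altogether,
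$$
\tfrac14\,\|\p_tv\|_0^2+\mu\,\sigma'\le C_R\,(1+Y^2)\,\sigma+C_R\,\eps^{-2}.
$$
Gronwall's lemma gives $\sup\sigma+\int\|\p_tv\|_0^2\le C_R\,\eps^{-2}$. By \eqref{agmon},
\begin{equation}\label{crude}
\|v\|_A\lesssim\|v\|_2^{1/2}\,\|\nabla v\|_0^{1/2}\le C_R\,\eps^{-1/2}.
\end{equation}

\step{3}{The nonlinear terms.} We have $\|b\|_A\le\|v\|_A$, $\|b\|_3\lesssim\|v\|_3$, and $b_y=|D|b$. So \eqref{prod2} gives
$$
\|v\,v\|_3+\|b\,v\|_3+\|\nabla b\,v\|_2+\|a\,v\|_3\lesssim ZX .
$$
Together with \eqref{P2}, this proves $\|\cN_0\|_*\lesssim ZX$. By \eqref{prod1} and \eqref{coef}, every term of \eqref{list} except the last contributes at most $C_R\,\eps^{1/2}Y$ to $\|\cR\|_*$. For the last one we use \eqref{prod2} and \eqref{crude}:
$$
\eps\,\|\nabla a\,v\|_3\lesssim\eps\,\|\nabla a\|_A\,\|v\|_3+\eps\,|\psi|_{9/2}\,\|v\|_A\le C_R\,\eps^{1/2}\,Y .
$$
The term $\ff^2$ is covered by \eqref{Pexp}. The same estimates apply to $\eps\,r=\Pi_n((M-I)v)$, since $M-I$ is $\eps a$ times a power series. We have obtained
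\begin{equation}\label{nl}
\|\cN_0\|_*+\|r\|_3\lesssim ZX,\qquad \|\eps r\|_3\le C_R\,\eps^{1/2}\,\|v\|_3,\qquad \|\cR\|_*+\|\eps\nabla r\|_3\le C_R\,\eps^{1/2}\,Y .
\end{equation}

\step{4}{Tangential derivatives of the energy.} We take $\varphi=\la D\ra^6w$ in \eqref{cons}, whose first term is $\la\p_tw,\varphi\ra$. On the boundary $w_2=\eps\,\p_t\psi+\eps\,r_2$, and so
$$
\la K\psi,w_2\ra_3=\frac12\,\frac{\dd}{\dd t}\la\eps K\psi,\psi\ra_3+\la|D|\psi,r_2\ra_3+\kappa\,\la D^2\psi,\eps\,r_2\ra_3 .
$$
By \eqref{trace}, the last two terms are $\lesssim|\psi|_{9/2}\,(\|r\|_3+\|\eps\nabla r\|_3)$. Korn's inequality and \eqref{nl} then give
\begin{equation}\label{top}
\frac{\dd}{\dd t}\big(\|w\|_3^2+\la\eps K\psi,\psi\ra_3\big)+c\,\|\nabla v\|_3^2\le C\,ZXY+C_R\,\eps^{1/2}\,Y^2 .
\end{equation}

\step{5}{Damping of the front.} We recover a dissipation for $\psi$ by means of a cross term, in the spirit of \cite{SK}. Let
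$$
\Phi:=\nabla h^e\in\bP_n,\qquad h:=\eps\,|D|\,(1+\eps\kappa|D|)^{-1}\psi .
$$
This choice ensures that $K\Phi_2=|D|^3\psi$ on the boundary. Taking $\varphi=\la D\ra^{2j}\Phi$ in \eqref{cons} and using \eqref{kin}, we get
\begin{multline}\label{cross}
\frac{\dd}{\dd t}\la w,\Phi\ra_j+\la|D|^3\psi,\psi\ra_j\\
=\big\la w_2,|D|\,(1+\eps\kappa|D|)^{-1}v_2\big\ra_j-2\mu\,\la Sv,S\Phi\ra_j+\cN(\la D\ra^{2j}\Phi).
\end{multline}
The first term on the right hand side is $\lesssim\|\nabla w\|_j\,\|\nabla v\|_j$ by \eqref{trace}.

For $j=3$, we use $|h|_s\le\kappa^{-1}|\psi|_s$. This gives $\|\Phi\|_3\lesssim|\psi|_{7/2}$ and $\|\nabla\Phi\|_3\lesssim|\psi|_{9/2}$, whence
\begin{equation}\label{cross3}
\frac{\dd}{\dd t}\la w,\Phi\ra_3+c\,|\psi|_{9/2}^2\le C\,\|\nabla v\|_3^2+C\,ZXY+C_R\,\eps^{1/2}\,Y^2 .
\end{equation}
For $j=0$, we use instead $\|\Phi\|_{H^1}\lesssim\eps\,|\psi|_{5/2}\le\eps R$ and $\|\cN\|_*\le C_R\,Y$. Integrating \eqref{cross} and recalling \eqref{basic}, we find $\int|\psi|_{3/2}^2\le C+C_R\,\eps^{1/2}$. Therefore
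\begin{equation}\label{Y0}
\int_0^{T'}Y_0^2\le C,\qquad Y_0:=\|v\|_0+\|\nabla v\|_0+|\psi|_{3/2}.
\end{equation}

\step{6}{Conclusion.} For a small fixed $\delta>0$, the quantity
$$
\cF:=\|w\|_3^2+\la\eps K\psi,\psi\ra_3+\delta\,\la w,\Phi\ra_3
$$
is equivalent to $X^2$. We add \eqref{top} and $\delta$ times \eqref{cross3}, and absorb the terms in $Y$. This gives
$$
\cF'+c\,Y^2\le C\,(1+Z^2)\,\cF .
$$
We now use the argument of Brezis and Gallou\"et \cite{BG}. Splitting the sums that define $Z$ at $|k|=L\ge1$, and using \eqref{agmon}, we get
$$
Z\lesssim Y_0\,\sqrt{\log(2+L)}+L^{-1/2}\,X^{1/2}\,Y_0^{1/2}+L^{-1}X .
$$
With $L=1+X$, this reads $Z^2\lesssim(1+Y_0^2)\,\log(\ee+\cF)$. By \eqref{Y0} and Gronwall's lemma for $\log(\ee+\cF)$, we conclude that
$$
\sup_{[0,T']}X^2+\int_0^{T'}Y^2\le C_0,
$$
where $C_0$ does not depend on $R$. We fix $R^2=2C_0$ and then $\eps_0$. By continuity, the solution exists up to time $T$ and obeys this bound. The other estimates were obtained in Steps 2 and 3.
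\end{proof}

\section{Construction of the solution}

Fix $\eps\le\eps_0$ and let $n\to\infty$. By \eqref{bounds} and \eqref{kin}, a subsequence converges weakly in the spaces of \eqref{bounds}. Moreover, $v$ converges in $C([0,T];L^2_{\rm loc}(\ov\Omega))$, the trace $v_2$ in $C([0,T];H^2(\bT))$, and $\psi$ in $C([0,T];H^{7/2}(\bT))$.

Written on $\Omega$, the identity \eqref{var} is linear in $(\p_tv,\nabla v)$, with bounded coefficients that converge locally in $L^2$. We can thus pass to the limit for $\varphi\in\bH_{n_0}$, and then take any $\varphi\in\bV$ by density. The limit is a solution in the sense of Definition \ref{defsol}. The choice $\phi=u$ is allowed, so it satisfies \eqref{balance}. It also satisfies \eqref{bounds} and \eqref{cons}. The estimates of Step 3 then give \eqref{small}, with $w:=\Pi(Mv)$.

\chapter{Solving the free boundary problem II: the leading amplitude}\label{ch4}

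We now let $\eps\to0$. We decompose the momentum as
$$
w=\nabla f^e+z,\qquad z\in\bK,\qquad \int_\bT f=0 .
$$
By \eqref{bounds}, \eqref{small} and \eqref{trace}, the functions $f$ and $\psi$ are bounded in $L^\infty(0,T;H^{7/2})$, and $z$ is bounded in $L^2(0,T;H^1(\Omega))$. At $t=0$ we have $f=f_0$ and $z=0$.

By \eqref{small} and \eqref{prod2}, we may drop $\cR$ from \eqref{cons} and replace $v$ by $w$ in the viscous term and in $\cN_0$. The error is $O(\eps^{1/2})$ in $L^2(0,T;\bV')$. The function $b$ is then replaced by $\p_yf^e=w_2-z_2$. Let $\omega:=\p_xz_2-\p_yz_1$ be the curl of $w$. Integration by parts gives
\begin{align*}
\int_\Omega w\otimes w:\nabla\varphi&=\int_\bT\big(w_2\,w\cdot\varphi-\tfrac12|w|^2\,\varphi_2\big)+\int_\Omega\omega\,(w_2\,\varphi_1-w_1\,\varphi_2),\\
\int_\Omega\big((b_x\,w_2-b_y\,w_1)\,\varphi_1-b\,w\cdot\p_y\varphi\big)&=-\int_\bT w_1\,w_2\,\varphi_1-\int_\Omega\omega\,b\,\varphi_1 .
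\end{align*}
Hence, up to the above error,
\begin{multline}\label{red}
\la\p_tw,\varphi\ra+2\mu\,\la Sw,S\varphi\ra+\la K\psi,\varphi_2\ra\\
=\int_\bT\big(\tfrac12(w_2^2-w_1^2)-P_2(\psi)\big)\,\varphi_2+\int_\Omega\omega\,(z_2\,\varphi_1-w_1\,\varphi_2).
\end{multline}

\section{The rotational component}

\begin{lemma}\label{lemz}
As $\eps\to0$, $z$ tends to $0$ in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$.
\end{lemma}

\begin{proof}
The singular term $\la K\psi,\varphi_2\ra$ vanishes for $\varphi\in\bK$. So $t\mapsto\la z,\varphi\ra$ is bounded in $H^1(0,T)$ for each $\varphi\in\bK\cap\bV$. The trace operator from $\bK\cap\bV$ to $L^2(\bT)$ is compact, and the forms $\la\cdot,\varphi\ra$ are dense in the dual of $\bK\cap\bV$. The trace operator is therefore a norm limit of finite rank operators built on these forms. It follows that $z_1|_{y=0}$ is relatively compact in $L^2((0,T)\times\bT)$.

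We take $\varphi=z$ in \eqref{red}. Since $2\,\|Sz\|_0^2=\|\nabla z\|_0^2$ on $\bK$, we get
$$
\frac12\,\frac{\dd}{\dd t}\|z\|_0^2+\mu\,\|\nabla z\|_0^2=-2\mu\int_\bT z_1\,|D|f_x-\int_\Omega\omega\,z_2\,\p_xf^e,
$$
up to a term that is $O(\eps^{1/2})$ in $L^1(0,T)$. The last integral is at most $C\,\|\nabla z\|_0\,\|z\|_0$.

By \eqref{kin} and \eqref{small}, $|D|f=\eps\,\p_t\psi+O(\eps^{1/2})$ in $L^\infty(0,T;L^2)$. Thus $|D|f_x$, which is bounded in that space, tends weakly to $0$. By the compactness of the trace of $z_1$, the integral $\int_0^t\int_\bT z_1\,|D|f_x$ tends to $0$ for each $t$. The convergence is uniform in $t$ by equicontinuity. Gronwall's lemma concludes the proof.
\end{proof}

\section{The two surface waves}

In this Section, $o(1)$ denotes a function of $(t,x)$ whose nonzero Fourier coefficients each tend to $0$ in $L^1(0,T)$. We take $\varphi=\nabla h^e$ in \eqref{red}, with $h$ a trigonometric polynomial. We have $\la\nabla^2f^e,\nabla^2h^e\ra=2\,\la|D|^3f,h\ra$, so Lemma \ref{lemz} gives
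\begin{equation}\label{eqf}
\p_tf+\eps^{-1}|D|\psi+\kappa\,D^2\psi+4\mu\,D^2f=\tfrac12\big((|D|f)^2-f_x^2\big)-P_2(\psi)+o(1).
\end{equation}
By \eqref{kin}, $\p_t\psi=\eps^{-1}|D|f-r_2$, and $\la r_2,h\ra=\eps^{-1}\la(M-I)v,\nabla h^e\ra$. In $L^\infty(0,T)$, the last expression differs by a vanishing amount from
$$
\int_\Omega\nabla\eta\cdot\big(f^e_xh^e_y+f^e_yh^e_x,\ f^e_yh^e_y-f^e_xh^e_x\big)=\int_\bT\psi\,\big(|D|f\,|D|h-f_x\,h_x\big)=-\la G_1(\psi)f,h\ra .
$$
Here we used that the field in parentheses is divergence free. Therefore
\begin{equation}\label{eqpsi}
\p_t\psi-\eps^{-1}|D|f=G_1(\psi)f+o(1).
\end{equation}

We remove the fast oscillations by the filtering method of Schochet \cite{Sc}. For $k\ge1$, set
\begin{equation}\label{defg}
g_k^{\eps,\pm}:=-\frac i2\,\ee^{ikt/\eps}\,\big(\widehat\psi_{\pm k}+i\,\widehat f_{\pm k}\big).
\end{equation}

\begin{proposition}\label{conv}
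The functions $g^{\eps,\pm}$ converge in $C([0,T];H^3(\bT))$ to the solutions $g^\pm$ of Theorem \ref{main}.
\end{proposition}

\begin{proof}
The terms of size $1/\eps$ cancel in the equation for $g_k^{\eps,\pm}$. Its time derivative is thus the sum of a bounded function and of a function that tends to $0$ in $L^1(0,T)$. Together with the $H^{7/2}$ bound, this makes the family relatively compact in $C([0,T];H^3)$. Consider a convergent subsequence.

Inverting \eqref{defg} writes $(\psi,f)$ as the sum of a wave that depends on $x-t/\eps$, built on $g^{\eps,+}$, and of a wave that depends on $x+t/\eps$, built on $g^{\eps,-}$. In the equation for $g_k^{\eps,+}$, any term that involves the second wave carries a factor $\ee^{2ijt/\eps}$ with $j\ne0$, because both waves have zero mean. The series converge absolutely and uniformly. By the Riemann-Lebesgue lemma, these terms disappear in the limit after integration in time.

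The remaining terms are computed by setting $\widehat\psi_k=\rho_k$ and $\widehat f_k=-i\,\rho_k$ for $k\ge1$. With the notation \eqref{defB}, the $k$-th Fourier coefficients of the quadratic terms in \eqref{eqpsi} and \eqref{eqf} are respectively
$$
-i\,\beta_k(\rho)\qquad\text{and}\qquad -2\,\alpha_k(\rho)-\beta_k(\rho).
$$
So the limit equation for $\rho_k=(\widehat\psi_k+i\widehat f_k)/2$, in the moving frame, is
$$
\p_t\rho_k=-i\,\big(\alpha_k(\rho)+\beta_k(\rho)\big)-\big(2\mu+i\kappa/2\big)\,k^2\rho_k .
$$
With $\rho_k=i\,g_k^+$, this is \eqref{amp}. The equations \eqref{eqf} and \eqref{eqpsi} are invariant under $x\mapsto-x$, so $g^-$ solves \eqref{amp} as well. The initial values follow from \eqref{defg}.

Finally, the symbol of $\cB$ is bounded by a constant times the product of the two input frequencies. Hence $|\cB(g)-\cB(\tilde g)|_{-1/2}\lesssim(|g|_3+|\tilde g|_3)\,|g-\tilde g|_{1/2}$. Since $\re\lambda>0$, an energy estimate in $H^{1/2}$ shows that \eqref{amp} has at most one solution in $C([0,T];H^3)$ with given data. The whole family therefore converges.
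\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

The solution was constructed in Chapter \ref{ch3}. By \eqref{bounds}, \eqref{small} and Lemma \ref{lemz}, its energy
$$
\cE^\eps=\tfrac12\,\la Mv,v\ra+\tfrac12\,\la G(-\eps\psi)\psi,\psi\ra+O(\eps)
$$
differs by a vanishing amount, uniformly on $[0,T]$, from
$$
\tfrac12\,\la|D|f,f\ra+\tfrac12\,\la|D|\psi,\psi\ra=4\pi\,\big(E(g^{\eps,+})+E(g^{\eps,-})\big).
$$
Proposition \ref{conv} gives the equality in \eqref{law}. By \eqref{H1}, the number $\lambda=2\mu+i\kappa/2$ satisfies the assumptions of Theorem \ref{mor}. The inequality in \eqref{law} follows, with $C_\star=8\pi C$.

For Corollary \ref{cor}, we choose $\eps_0(\mu)$ so small that the solution exists on $[0,T]$ and $\cE^\eps(T)\le C_\star/T^2+\mu$ for all $\eps\le\eps_0(\mu)$. The result then follows from \eqref{balance}, since $\cE^\eps(0)=\frac12\int_\Omega|u_0|^2$. \qed

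\appendix
\chapter{Cubic and quartic algebra}\label{app}

\section{The cubic term $\cT$}

We prove \eqref{formT}. From \eqref{defB},
$$
\dd\alpha[\cB]_k=2\sum_{p+n=k}p\,n\,g_p\,(\alpha_n-\beta_n),\qquad \dd\beta[\cB]_k=2\,k\sum_ll\,\big(\cB_{k+l}\,\ov{g_l}+g_{k+l}\,\ov{\cB_l}\big).
$$
In the first expression, $\alpha_n$ produces the kernel $2\,p_1p_2p_3\,(p_2+p_3)$, whose symmetrization is $\frac43\,k\,p_1p_2p_3$. The term $-\beta_n$ produces $-4\,p\,l\,(q-l)_+^2$ in front of $g_p\,g_q\,\ov{g_l}$, with $n=q-l$.

Consider now the sum over $l$ in the second expression. The terms $\alpha_{k+l}$ and $-\ov{\beta_l}$ produce, after relabeling, the kernel $p\,q\,l-2\,q\,(p-k)_+^2$ in front of $g_p\,g_q\,\ov{g_l}$. Its symmetrization is \eqref{W1}. The terms $-\beta_{k+l}$ and $\ov{\alpha_l}$ produce, in front of $g_{k+p+q}\,\ov{g_p}\,\ov{g_q}$, the symmetrized kernel
$$
-p\,q\,(k+p)-p\,q\,(k+q)+p\,q\,(p+q)=-2\,k\,p\,q .
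$$
Since $\cT=\dd\alpha[\cB]-\dd\beta[\cB]$, we obtain \eqref{formT}. Formula \eqref{W2} follows from $l=p+q-k$ and $t_+^2=t^2-(-t)_+^2$.

\section{The quartic form $Q_1$}

We prove \eqref{Q1} and \eqref{kernel}. Write $\gamma:=\gamma_1$, so that $\gamma(p,q)=p+q-p\,q/(p+q)$, and set
$$
\tilde\alpha_k:=\sum_{p+q=k}\gamma(p,q)\,g_p\,g_q,\qquad \tilde\beta_k:=2\sum_l\gamma(k,l)\,g_{k+l}\,\ov{g_l}.
$$
Differentiating $I_1$ directly, we get $Q_1=\re\sum_k(\alpha_k-\beta_k)\,\ov{(\tilde\alpha_k+\tilde\beta_k)}$.

\medskip\noindent$\bullet$ \emph{The terms with three factors of the same type.} They are $\re\sum_k(\alpha_k\,\ov{\tilde\beta_k}-\tilde\alpha_k\,\ov{\beta_k})$. With $n=p_1+p_2+p_3$, the symmetrized kernel of $g_{p_1}g_{p_2}g_{p_3}\ov{g_n}$ is
\begin{multline*}
\frac23\sum_{\rm cyclic}\big(p_1\,p_2\,\gamma(p_1+p_2,p_3)-(p_1+p_2)\,p_3\,\gamma(p_1,p_2)\big)\\
=\frac23\,p_1p_2p_3\sum_{\rm cyclic}\Big(\frac{p_1+p_2}{p_3}-\frac{p_1+p_2}n-\frac{p_1}{p_2}-\frac{p_2}{p_1}\Big)=-\frac43\,p_1p_2p_3 .
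\end{multline*}

\medskip\noindent$\bullet$ \emph{The terms with two factors of each type.} They are $\re\sum_k(\alpha_k\,\ov{\tilde\alpha_k}-\beta_k\,\ov{\tilde\beta_k})$, and
$$
\sum_k\beta_k\,\ov{\tilde\beta_k}=4\sum_{\substack{k_1+k_2=k_3+k_4\\ k_1>k_3}}(k_1-k_3)\,k_3\,\gamma(k_1-k_3,k_2)\,g_{k_1}\,g_{k_2}\,\ov{g_{k_3}}\,\ov{g_{k_4}} .
$$
We symmetrize within each pair. Taking the real part symmetrizes between the two pairs. For $p\le p'\le q'\le q$ this gives
$$
\cK=\frac12\big(p\,q\,\gamma(p',q')+p'q'\,\gamma(p,q)\big)-\frac12\sum_{l=p',\,q'}(q-l)\,\big(l\,\gamma(q-l,p)+p\,\gamma(q-l,l)\big),
$$
where the sum has two terms even if $p'=q'$.

This expression is homogeneous of degree $3$, so we may assume $p+q=p'+q'=1$. Set $\nu:=p'q'$. The part $p+q$ of $\gamma$ contributes $p\,(p\,q+\nu)$ to $\cK$. For the part $-p\,q/(p+q)$ we use
$$
\sum_{l=p',\,q'}l\,(q-l)^2=p^2+(1-4p)\,\nu,\qquad \sum_{l=p',\,q'}\frac{l\,(q-l)^2}{1-l}=2\nu-2p-2p^2+\frac{p^2}\nu .
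$$
We find
\begin{align*}
\cK&=p\,(p\,q+\nu)-p\,q\,\nu+\frac p2\Big(2\nu-2p-2p^2+\frac{p^2}\nu+\frac{p^2+(1-4p)\,\nu}q\Big)\\
&=p\,q\,\nu\left[\frac{3-4p-2p^2}{2\,q^2}+\frac{p^2\,(4p-3)}{2\,q^2}\,\frac1\nu+\frac{p^2}{2\,q}\,\frac1{\nu^2}\right].
\end{align*}
Finally, $p=\xi/(1+\xi)$, $q=1/(1+\xi)$ and $1/\nu=4+\zeta$, with $\zeta=\zeta(\xi')$. The bracket becomes
$$
\frac{3+2\xi-3\xi^2}2+\frac{\xi^2}{2\,(1+\xi)}\,(4+\zeta)\,(1+\xi+\zeta),
$$
and expanding in powers of $\zeta$ gives \eqref{kernel}.

\end{document}
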